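\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}

\title{Near-Exact Distance Oracles:\\ Sublinear Query Time in Near-Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bil\`o, Chechik, Choudhary, Cohen, Friedrich, and Schirneck showed that every undirected graph with maximum edge weight $W$ has a distance oracle with stretch $(1{+}\eps,2W)$, space $\Ot(n^2/K)$, and query time $O(K^{\lceil 1/\eps\rceil})$. Their query time is sublinear only if the space is at least $n^{2-\eps}$, while the information-theoretic lower bound is $\Omega(n^{3/2})$ bits. They asked how small a near-exact oracle with sublinear query time can be.

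For stretch $(1{+}\eps,2W)$ and every fixed $0<\eps\le 1$, we show that the answer is $n^{3/2}$, up to polylogarithmic factors. With space $\Ot(n^{3/2+c})$, the query time drops to $\Ot(n^{1-\Omega(c\eps)})$. The parameter $\eps$ may be chosen at query time, and $\eps=0$ gives purely additive stretch $2W$ in $\Ot(n^{3/2})$ space and $\Ot(n)$ time. For small $K$, a second construction lowers the exponent of $K$ in the query time from $1/\eps$ to $O(\log(1/\eps))$ at the original stretch and space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A distance oracle is a compact representation of a graph from which distances can be estimated quickly. It has \emph{stretch} $(\alpha,\beta)$ if its answer $\widehat d(s,t)$ always lies between $d(s,t)$ and $\alpha\, d(s,t)+\beta$. Thorup and Zwick~\cite{TZ05} obtained stretch $(3,0)$ for undirected graphs with space $O(n^{3/2})$ and constant query time. If the query time is ignored, the same space allows far better accuracy. An unweighted graph has a subgraph with $\Ot(n^{3/2})$ edges\footnote{The $\Ot$-notation suppresses polylogarithmic factors in $n$.} that preserves all distances up to an additive error of~$2$~\cite{ACIM99,DHZ00}. However, reading off a single distance from this spanner takes a search through all of its edges.

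Bil\`o, Chechik, Choudhary, Cohen, Friedrich, and Schirneck~\cite{Bilo23,Bilo24} came close to this accuracy with a much faster query. For $K=\omega(\log n)$ with $K=O(\sqrt n)$, their oracle has stretch $(1{+}\eps,2W)$, where $W$ is the largest edge weight, space $O(\frac{n^2}{K}\log n)$, and query time $O(K^{\lceil 1/\eps\rceil})$. The price of a small $\eps$ is high. A sublinear query time forces $K<n^{\eps}$, so that the space tends to quadratic as $\eps$ tends to $0$. The first open problem in~\cite{Bilo23} asks for the smallest oracle with stretch $(1{+}\eps,O(1))$ and any sublinear query time.

We settle this problem, up to polylogarithmic factors, for the additive stretch $2W$ of their theorem. The query time of our oracle stays sublinear almost all the way to $K=\sqrt n$.

\begin{restatable}{theorem}{smallspace}
\label{thm:space}
Let $G$ be an undirected $n$-vertex graph with edge weights at most $W$, and let $1\le K\le\sqrt n$ be an integer. There is a data structure of space $O(\frac{n^2}{K}\log^3 n)$ that, given vertices $s,t$ and any $\eps\ge 0$, estimates $d(s,t)$ with stretch $(1{+}\eps,2W)$ in time
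\[
  O\!\left(n\left(\frac{K^2}{n}\right)^{\!\eta}\log^5 n\right),
  \qquad\text{where }\ \eta=\frac{1}{\lceil 2/\eps\rceil+2}\ \text{ for }\eps>0
  \ \text{ and }\ \eta=0\ \text{ for }\eps=0 .
\]
It can be built in expected time $\Ot(n^3)$.
\end{restatable}

All our bounds on space, stretch, and query time hold in the worst case. Randomness is used only in the preprocessing. Choosing $K$ to be about $\sqrt n/\log^{3/\eta}n$, $n^{1/2-c}$, and $\sqrt n$, respectively, gives the following.

\begin{corollary}
\label{cor:space}
For all constants $0<\eps\le 1$ and $0<c\le\frac12$, undirected graphs have distance oracles with
\begin{enumerate}
\item[(i)] stretch $(1{+}\eps,2W)$, space $n^{3/2}\log^{O(1/\eps)}n$, and query time $O(n/\log n)$;
\item[(ii)] stretch $(1{+}\eps,2W)$, space $\Ot(n^{3/2+c})$, and query time $\Ot\big(n^{1-2c/(\lceil 2/\eps\rceil+2)}\big)$;
\item[(iii)] stretch $(1,2W)$, space $\Ot(n^{3/2})$, and query time $\Ot(n)$.
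\end{enumerate}
\end{corollary}

The exponent $3/2$ is optimal unconditionally, whatever the query time. This follows from the girth argument of~\cite{TZ05}. Incidence graphs of projective planes have $\Omega(n^{3/2})$ edges and girth $6$. In a spanning subgraph, the ends of an original edge are at distance either $1$ or at least $5$. An oracle with stretch $(1{+}\eps,2)$ and $\eps<2$ therefore identifies the subgraph, and it needs $\Omega(n^{3/2})$ bits.

Theorem~\ref{thm:space} is aimed at large $K$, and it reports distances but no paths. Our second result is aimed at small $K$. It keeps the stretch, the space, and the path reporting of~\cite{Bilo23}, and it reduces the exponent of $K$ in the query time from linear to logarithmic in $1/\eps$.

\begin{restatable}{theorem}{fastquery}
\label{thm:time}
Let $G$, $W$, and $K$ be as in Theorem~\ref{thm:space}, and let $0<\eps\le 1$. There is a distance oracle for $G$ with stretch $(1{+}\eps,2W)$, space $O(\frac{n^2}{K}\log n)$, and query time $(K\eps^{-1}\log n)^{O(\log(2/\eps))}$. It reports a corresponding path in additional time $O(1)$ per edge, and it can be built in expected polynomial time.
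\end{restatable}

For fixed $\eps$ and $K\ge\log n$, this query time is $K^{O(\log(2/\eps))}$. The hidden constant is absolute but large, so the gain over $K^{\lceil 1/\eps\rceil}$ appears only once $\eps$ is small.

\paragraph{Related Work.}
Oracles with multiplicative stretch below $2$ were first developed for sparse graphs, by Porat and Roditty~\cite{PR13}, Agarwal and Godfrey~\cite{AG13}, and Agarwal~\cite{Agarwal14}. For dense unweighted graphs, P\v{a}tra\c{s}cu and Roditty~\cite{PR14} achieved stretch $(2,1)$ with space $O(n^{5/3})$ and constant query time.

The work closest to ours, besides~\cite{Bilo23,Bilo24}, is by Kadria and Roditty~\cite{KR25}. In unweighted graphs and with query time $\Ot(n^{ct})$, they estimate a distance $d$ by at most $d+2\lceil d/2t\rceil$ in space $\Ot(n^{2-c})$, or by at most $d+2\lceil d/t\rceil+2$ in space $\Ot(n^{2-2c})$. In both trade-offs, a multiplicative stretch of $1+\eps$ and a sublinear query time still require space $n^{2-\eps}$. Chechik, Lifshitz, Kadria, and Roditty~\cite{CLKR26} recently improved the trade-off for polynomial query time in the regime of large stretch.

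Goldstein, Kopelowitz, Lewenstein, and Porat~\cite{GKLP17} conjectured a lower bound for $k$-reachability under which saving a factor $K$ in space costs query time $K^{\Omega(k)}$. Deep, Hu, and Koutris~\cite{DHK21} refuted its precise form, with an exponent that remains linear in $k$. The proof of Theorem~\ref{thm:time} handles $k$ hops with an exponent that is logarithmic in $k$.

We build on several known tools. Pruning a search with lower bounds from landmarks is due to Goldberg and Harrelson~\cite{GH05}. Eden, Indyk, and Xu~\cite{EIX22} analyzed the average size of such a search for random landmarks. To obtain a bound for every query, we resample from the vertices that are not yet handled, as Thorup and Zwick~\cite{TZ01} did for compact routing. Dominating sets for different degree classes go back to~\cite{ACIM99,DHZ00}. The idea of crossing sparse regions in $O(1/\eps)$ hops is from~\cite{Bilo23}. Theorem~\ref{thm:time} also uses function inversion~\cite{Hellman80,FN99,Oechslin03}; see~\cite{ACDI24} for other applications to data structures.

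\section{Overview}
\label{sec:overview}

By binary search, it suffices to distinguish $d(s,t)\le\tau$ from $d(s,t)>\tau+2R$, where $R\approx W+\eps\tau/2$. We run Dijkstra's algorithm from $s$ and discard vertices that provably lie on no $s$-$t$-path of length at most $\tau$. We show that this search dies out quickly in the second case. A search that runs for long is thus a proof that the distance is small, even if it never finds $t$.

The lower bounds come from \emph{landmarks}. Any vertex $\ell$ certifies $d(b,t)\ge d(\ell,t)-d(\ell,b)$. The choice $\ell=s$ would be ideal for the query $(s,t)$, but we cannot store the distances from all sources. Now fix $t$ and a set $S$ of sources, and draw $r$ landmarks at random from $S$. At any given vertex $b$, only about a $1/r$ fraction of $S$ gives a better bound than all these landmarks. So the search from a typical source in $S$ keeps only $n/r$ vertices. We repeat this with the atypical sources until about $n/K$ are left, and we store the answers for those.

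Two obstacles remain. The landmarks of different targets must come from a common pool, since we have to store their distances to the vertices being tested. Moreover, testing $n/r$ vertices against $r$ landmarks already takes linear time. We overcome both by spending the additive stretch on the \emph{lower bounds}. A vertex with about $\mu$ vertices within distance $R$ is close to one of $\Ot(n/\mu)$ \emph{pivots}, and we test the pivot in its place. This loses $2R$ only once, because the labels of the search are never rounded. A landmark now costs $\Ot(n/\mu)$ words, so we can afford a pool of size $\mu n/K$. A set of $n/K$ sources contains about $r=\mu n/K^2$ members of the pool. The surviving vertices have degree $O(\mu)$, and hence
\[
  \frac nr\cdot\mu=K^2
\]
edges, whatever the value of $\mu$. The tests take total time $\Ot(n/\mu)$. If $\mu$ is below a cut-off $X$, we do not test at all. This enlarges the search by a factor of only $X^{O(1/\eps)}$, and balancing $n/X$ against $K^2X^{O(1/\eps)}$ gives Theorem~\ref{thm:space}.

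For Theorem~\ref{thm:time}, we have to find a best walk with $k=O(1/\eps)$ hops when each hop offers $K$ choices. We double the number of hops $\log k$ times. Each doubling squares the number of candidate walks, and random landmarks bring it back down. The landmark that is relevant for a given endpoint is found by function inversion.

\section{Preliminaries}
\label{sec:prelims}

The graph $G=(V,E)$ is undirected and simple, and $d(u,v)$ denotes its distances. We work on a word RAM with $\Theta(\log n)$-bit words and count space in words. Accordingly, the weights are integers in $[1,W]$ with $W\le n^{O(1)}$. Positive fixed-point weights with $O(\log n)$ bits can be scaled to this form. Logarithms are binary unless written $\ln$.

We assume that $G$ is connected. Otherwise, we record the component of every vertex and treat a component with $n'$ vertices separately, with parameter $\min(K,\lfloor\sqrt{n'}\rfloor)$. Since $n^{3/2}\le n^2/K$, the claimed bounds are preserved.

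For $1\le x\le n$, let $N_x(v)$ consist of the $x$ vertices nearest to $v$, with ties broken by a fixed order. In particular, $v\in N_x(v)$. An \emph{$x$-hitting set} is a set $B\subseteq V$ that meets every $N_x(v)$. The greedy algorithm finds one of size $O(\frac nx\log n)$.

\begin{lemma}
\label{lem:ball}
If all members of an $x$-hitting set are at distance more than $R$ from $v$, then fewer than $x$ vertices are within distance $R$ of $v$, and all of them lie in $N_x(v)$.
\end{lemma}

\begin{proof}
The set $N_x(v)$ contains a vertex at distance more than $R$, and hence all closer vertices.
\end{proof}

The next observation is a form of the hop argument in~\cite{Bilo23}.

\begin{lemma}
\label{lem:hops}
Let $k$ be a positive integer. A path of length at most $\tau$ can be cut at vertices into $k$ consecutive, possibly trivial, subpaths of length at most $W+\tau/k$ each.
\end{lemma}

\begin{proof}
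For $0\le j\le k$, let $x_j$ be the last vertex whose prefix has length at most $j\tau/k$. Then $x_0$ and $x_k$ are the ends of the path. Unless $x_j=x_k$, the prefix of $x_j$ is longer than $j\tau/k-W$. So the subpath from $x_j$ to $x_{j+1}$ has length at most $W+\tau/k$.
\end{proof}

\section{Sublinear Queries in Near-Optimal Space}
\label{sec:space}

This section proves our main result. We begin with the selection of the landmarks and then describe the oracle.

\smallspace*

\noindent\textbf{Landmarks.}
Fix a target $t$. We say that a vertex $\ell$ \emph{dominates $s$ at $b$} if
\[
  d(\ell,t)-d(\ell,b)\ \ge\ d(s,t)-d(s,b).
\]
For a list $L$ of vertices, let $\pos_L(s,b)$ be the position of the first entry that dominates $s$ at $b$. If there is no such entry, we call $b$ \emph{open} for $s$ and put $\pos_L(s,b)=|L|$.

\begin{lemma}
\label{lem:landmarks}
Let $\omega$ be a probability distribution on a set $B\subseteq V$, and let $1\le r\le e\le n$ be integers. There is a pool $Q\subseteq V$ of size $O(\frac{nr}{e}\log n)$ with the following property. For every target $t$, there are a set $E_t$ of $O(e\log n)$ vertices and a list $L_t$ of $O(r\log n)$ members of $Q$ such that, for every $s\notin E_t$,
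\[
  |L_t|\ge r \qquad\text{and}\qquad \sum_{b\in B}\omega(b)\,\pos_{L_t}(s,b)=O(\log^2 n).
\]
Given all distances, these objects can be computed in expected time $\Ot(n^2|B|)$.
\end{lemma}

\begin{proof}
Every target $t$ maintains a set $S_t$ of \emph{unserved} sources, initially $V$. It is \emph{active} while $|S_t|>32\,e\ln n$. There are $\lambda=\lceil 2\log n\rceil$ rounds. In each round we draw a fresh uniformly random permutation $\pi$ of $V$, common to all targets, and add its first $\lceil nr/e\rceil$ entries to $Q$.

Consider an active target $t$ and write $S=S_t$. Let $\pi_S$ be the order that $\pi$ induces on $S$. The first $r$ entries of $\pi_S$ form the \emph{batch} of $t$ in this round. For $s\in S$ and $b\in B$, let $\sigma(s,b)$ be the position in $\pi_S$ of the first vertex that dominates $s$ at $b$. It exists because $s$ dominates itself. We declare $s$ \emph{served}, and remove it from $S_t$, if
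\begin{equation}
\label{eq:served}
  \sum_{b\in B}\omega(b)\min(\sigma(s,b),r)\ \le\ 4H_n,
\end{equation}
where $H_n$ is the $n$-th harmonic number.

We claim that at most $|S|/4$ sources remain unserved in expectation. The set $S$ is determined by the earlier rounds, so $\pi_S$ is uniform. Fix $b$ and sort $S$ by decreasing value of $d(s,t)-d(s,b)$. The $a$-th source is dominated by each of the first $a$ sources. The earliest of these has expected position $(|S|+1)/(a+1)\le|S|/a$ in $\pi_S$. Hence
\begin{equation}
\label{eq:harmonic}
  \mathbb E\Big[\sum_{s\in S}\sigma(s,b)\Big]\le |S|\,H_n .
\end{equation}
Averaging over $b$ according to $\omega$, the left-hand sides of~\eqref{eq:served} sum to at most $|S|H_n$ in expectation. This proves the claim. It follows that a given target is still active after $\lambda$ rounds with probability at most $n\,4^{-\lambda}\le n^{-3}$.

Next, we check that the batch lies in $Q$. The number of members of $S$ among the first $\lceil nr/e\rceil$ entries of $\pi$ is hypergeometric with mean at least $32\,r\ln n$. By the Chernoff bound, it is less than $r$ with probability at most $n^{-4}$. So, with probability at least $1-n^{-2}-\lambda n^{-3}\ge\frac12$, all batches lie in $Q$ and all targets become inactive. We restart if this fails.

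Let $E_t$ be the final set $S_t$. The list $L_t$ interleaves the batches of $t$: it has all their first entries, then all their second entries, and so on. A source $s\notin E_t$ was served in some round, so $r\le|L_t|\le\lambda r$. With $\sigma$ taken from that round, we have $\pos_{L_t}(s,b)\le\lambda\min(\sigma(s,b),r)$ for all $b$. Now~\eqref{eq:served} gives the stated bound.

We evaluate~\eqref{eq:served} by scanning the batch up to the first dominating entry. By~\eqref{eq:harmonic}, this takes expected time $\Ot(n|B|)$ per target and round.
\end{proof}

\noindent\textbf{Preprocessing and space.}
After rounding down, we may assume $K=2^q$. For $0\le i\le q$, let $B_i$ be a $2^i$-hitting set of size $O(2^{-i}n\log n)$, and let $p_i(v)$ be a member of $B_i$ nearest to $v$. For each $i<q$, we apply Lemma~\ref{lem:landmarks} to $B_i$ with
\[
  e=\Big\lceil\frac nK\Big\rceil,\qquad
  r_i=\Big\lceil\frac{2^i n}{K^2}\Big\rceil,\qquad
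  \omega_i(b)=\frac1{2|B_i|}+\frac{|\{v\in V\mid p_i(v)=b\}|}{2n}.
\]
Note that $1\le 2^in/K^2\le n/K$. We obtain a pool $Q_i$ of size $O(2^i\frac nK\log n)$, sets $E_{i,t}$, and lists $L_{i,t}$. The oracle stores
\begin{enumerate}
\item $p_i(v)$ and $d(v,p_i(v))$ for all $v\in V$ and $i\le q$;
\item the weighted adjacency lists of all vertices of degree less than $K$;
\item the distances of all pairs in $B_q\times V$, and in $Q_i\times B_i$ for every $i<q$;
\item all $L_{i,t}$ and $E_{i,t}$, each entry together with its distance to $t$.
\end{enumerate}
The adjacency lists take $O(nK)=O(n^2/K)$ words. Each of the $O(\log n)$ indices $i$ contributes $O(\frac{n^2}K\log^2n)$ words to the other items. The space is therefore $O(\frac{n^2}K\log^3n)$. The expected preprocessing time, including all-pairs shortest paths, is $\Ot(n^3)$.

The two terms of $\omega_i$ give two guarantees. For $s\notin E_{i,t}$, and with respect to the list $L_{i,t}$,
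\begin{align}
  \sum_{b\in B_i}\pos_{L_{i,t}}(s,b)&=O(|B_i|\log^2n)=O(2^{-i}n\log^3n),\label{eq:scan}\\
  \big|\{v\in V\mid p_i(v)\text{ is open for }s\}\big|&=O\Big(\frac n{r_i}\log^2n\Big)=O(2^{-i}K^2\log^2n).\label{eq:open}
\end{align}
The second one uses that an open pivot has $\pos_{L_{i,t}}(s,b)=|L_{i,t}|\ge r_i$.

\medskip
\noindent\textbf{Query algorithm.}
If $s=t$, or if $s\in E_{i,t}$ for some $i$, we return the exact distance. From now on, we assume that neither is the case.

Let $k=\lceil 2/\eps\rceil$, and let $X$ be the largest power of two with $X^{k+2}\le n/K^2$. If $\eps=0$ or $k>\log n$, we instead put $k=\infty$ and $X=1$. In all cases,
\begin{equation}
\label{eq:X}
  n/X\le 2n\,(K^2/n)^{\eta}.
\end{equation}

The main subroutine tests an integer threshold $\tau\ge1$. Put $R=R(\tau)=W+\tau/k$, where $\tau/\infty=0$. The \emph{level} of a vertex $v$ is the largest $i\le q$ with $d(v,p_i(v))\le R$. It exists because $p_0(v)=v$. If $v$ has level $i<q$, then Lemma~\ref{lem:ball} shows that fewer than $2^{i+1}$ vertices are within distance $R$ of $v$. As $R\ge W$, the degree of $v$ is less than $2^{i+1}\le K$, so its adjacency list is stored. A vertex of level $i$ is
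\begin{itemize}
\item \emph{heavy} if $i=q$;
\item \emph{medium} if $i<q$ and $2^{i+1}>X$;
\item \emph{light} if $i<q$ and $2^{i+1}\le X$.
\end{itemize}

\begin{algorithm}[t]
insert $s$ into an empty priority queue with label $g(s)=0$\;
\While{the queue is not empty}{
  extract a vertex $v$ of minimum label; let $i$ be its level and $b=p_i(v)$\;
  \lIf{$v=t$}{accept}
  \uIf{$v$ is heavy}{
    \lIf{$d(s,b)+d(b,t)\le\tau+2R$}{accept}
  }
  \uElseIf{$v$ is medium}{
    \lIf{$d(\ell,t)-d(\ell,b)\le\tau+R-g(v)$ for all $\ell\in L_{i,t}$}{expand $v$}
  }
  \Else{expand $v$\;}
}
reject\;
\caption{The test of a threshold $\tau$ for the query $(s,t)$. The test also accepts as soon as it has run for more than $C\frac nX\log^4n$ steps.}
\label{alg:test}
\end{algorithm}

The test is shown in Algorithm~\ref{alg:test}. To \emph{expand} a vertex means to relax its edges as in Dijkstra's algorithm, ignoring labels larger than $\tau$. Thus, every label $g(v)$ is the length of an $s$-$v$-path, and vertices are extracted at most once, in order of non-decreasing label. The constant $C$ in the time limit comes from Lemma~\ref{lem:reject} below.

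The condition for medium vertices is evaluated lazily. For each pair $(i,b)$ met during the test, we remember how far $L_{i,t}$ has been scanned and the largest value $d(\ell,t)-d(\ell,b)$ seen so far. When handling $v$, we advance the scan only while this maximum is at most $\tau+R-g(v)$. These records and the labels are kept in balanced search trees, so no array of length $n$ has to be initialized.

The query itself is a binary search. It starts with $\tau^-=0$ and $\tau^+=nW$. While $\tau^+>\tau^-+1$, it tests $\tau=\lfloor(\tau^-+\tau^+)/2\rfloor$, and it sets $\tau^+=\tau$ on acceptance and $\tau^-=\tau$ on rejection. Finally, it returns $\widehat d(s,t)=\tau^++2R(\tau^+)$. There are $O(\log n)$ tests, so the time limit and~\eqref{eq:X} give the claimed query time.

\medskip
\noindent\textbf{Stretch.}
We show that the test is correct whenever $d(s,t)$ is outside the interval $(\tau,\tau+2R]$.

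\begin{lemma}
\label{lem:accept}
If $d(s,t)\le\tau$, the test accepts.
\end{lemma}

\begin{proof}
Suppose that it rejects, and let $P$ be a shortest $s$-$t$-path. We show by induction along $P$ that each of its vertices $v$ is extracted with label $d(s,v)$. For $v=t$, this contradicts the rejection.

The statement holds for $s$. Assume that it holds for a vertex $v\ne t$ of $P$, with level $i$ and $b=p_i(v)$. The vertex $v$ is not heavy, since $d(s,b)+d(b,t)\le d(s,t)+2\,d(v,b)\le\tau+2R$ would make the test accept. Furthermore, every vertex $\ell$ satisfies
\[
  d(\ell,t)-d(\ell,b)\le d(b,t)\le R+d(v,t)\le R+\tau-g(v).
\]
So $v$ is expanded. Its successor $v'$ on $P$ has not been extracted before, because any label of $v'$ is at least $d(s,v')>g(v)$. After the expansion, $v'$ has the label $d(s,v')\le\tau$, and it is eventually extracted with this label.
\end{proof}

\begin{lemma}
\label{lem:reject}
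If $d(s,t)>\tau+2R$, then Algorithm~\ref{alg:test} without its time limit rejects after $O(\frac nX\log^4n)$ steps. Hence, for a sufficiently large absolute constant $C$, the test rejects.
\end{lemma}

\begin{proof}
Both explicit conditions for acceptance imply $d(s,t)\le\tau+2R$, so neither is met. It remains to bound the work.

Let $v$ be an extracted medium vertex of level $i$, and let $b=p_i(v)$. We have $d(s,b)\le g(v)+R$. If $\ell$ dominates $s$ at $b$, it follows that
\[
  d(\ell,t)-d(\ell,b)\ \ge\ d(s,t)-d(s,b)\ >\ (\tau+2R)-(g(v)+R)\ =\ \tau+R-g(v).
\]
This has two consequences. First, the scan for $(i,b)$ never moves past position $\pos_{L_{i,t}}(s,b)$. Summing~\eqref{eq:scan} over the levels with $2^{i+1}>X$, all scans together inspect $O(\frac nX\log^3n)$ landmarks. Second, $v$ is expanded only if $b$ is open for $s$. By~\eqref{eq:open}, this happens for $O(2^{-i}K^2\log^2n)$ vertices of level $i$, each of degree less than $2^{i+1}$. Over all levels, the medium vertices relax $O(K^2\log^3n)$ edges. If $X=1$, there are no light vertices, and this number is $O(n\log^3n)$.

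Now let $X>1$. Call $s$ and the neighbors of the expanded medium vertices \emph{entries}. There are $O(K^2\log^3n)$ of them. From an extracted light vertex $v$, follow the search tree towards $s$ for as long as the parent is light. Heavy vertices are never expanded, so we stop at an entry. This yields a path from an entry to $v$ that has length at most $\tau$ and only light vertices. By Lemma~\ref{lem:hops}, $v$ is reached from the entry in $k$ steps, each leading from a light vertex to a vertex within distance $R$. There are fewer than $X$ choices per step, so an entry accounts for at most $X^k$ light vertices. Each of them has degree less than $X$. The total number of relaxed edges is therefore $O(K^2X^{k+1}\log^3n)$, which is $O(\frac nX\log^3n)$ by the choice of $X$.

Apart from the scans, a relaxation or an extraction takes time $O(\log n)$.
\end{proof}

By the two lemmas, the binary search maintains the invariant $\tau^-<d(s,t)\le\tau^++2R(\tau^+)$. This does not require the outcome of the test to be monotone in $\tau$. Distances are integers, so in the end $\tau^+=\tau^-+1\le d(s,t)$, and
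\[
  d(s,t)\ \le\ \widehat d(s,t)\ =\ \Big(1+\frac2k\Big)\tau^++2W\ \le\ (1+\eps)\,d(s,t)+2W .
\]
This completes the proof of Theorem~\ref{thm:space}.

\section{A Logarithmic Exponent in the Query Time}
\label{sec:time}

We now turn to the oracle for small $K$.

\fastquery*

The proof uses a trade-off for function inversion in the style of Hellman~\cite{Hellman80} and Fiat and Naor~\cite{FN99}. We need to recover a prescribed preimage, so we include a short proof based on Oechslin's rainbow chains~\cite{Oechslin03}.

\begin{lemma}
\label{lem:invert}
Let $N\ge 1$ and $D\ge2$ be integers bounded by $n^{O(1)}$, and let $F\colon\{1,\dots,N\}\to V\cup\{\bot\}$. Fix a preimage $x_z$ of every vertex $z$ in the image of $F$. There is a table of $O((N/D+D^2)\log n)$ words that, given $z\in V$, lets us compute a subset of $F^{-1}(z)$ containing $x_z$ if the latter exists. This takes $O(D^3\log n)$ evaluations of $F$ and additional time $O(D^3\log^2n)$. The table can be built from the values of $F$ in expected polynomial time.
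\end{lemma}

\begin{proof}
Pad the domain with points of value $\bot$ so that $N$ is a power of two and at least $8D^2$. At most $N/D$ vertices $z$ have more than $D$ preimages. For those we store $x_z$ directly. Define the \emph{label} $\overline F(x)$ to be a new symbol private to $x$ if $F(x)$ is such a vertex or $\bot$, and to be $F(x)$ otherwise. No label belongs to more than $D$ points.

Draw $\varphi_1,\dots,\varphi_{D-1}$ independently from a pairwise independent family of maps from labels to points, each described by $O(1)$ words. A \emph{chain} is a sequence $x_1,\dots,x_D$ with $x_{j+1}=\varphi_j(\overline F(x_j))$. Start $\nu=\lfloor N/(4D^2)\rfloor\ge N/(8D^2)$ chains at independent uniform points. A chain is \emph{kept} if no other chain has the same last label $\overline F(x_D)$. We store the first points of the kept chains, indexed by their last labels. Given $z$, we try every $j\le D$. We assume that $z$ is the label in position $j$, compute the resulting last label, and look it up. If it is found, we replay that chain and collect the preimages of $z$ on it. This takes $O(D^2)$ evaluations and finds $x_z$ whenever $x_z$ lies on a kept chain.

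Fix a point $x$, a chain, and a position. The points of one chain are independent and uniform. So $x$ occupies this position with probability $1/N$, and given that, it recurs on the chain with probability at most $D/N\le\frac1{16}$. Now condition on the entire chain and consider a second one. As long as their labels have differed in every position, the next point of the second chain is uniform, by pairwise independence. Hence the second chain contains $x$, or agrees with the first in the label of some position, with probability at most $D(D+1)/N$. Over all other chains, this sums to at most $\frac38$. Thus, with probability at least $1/(2N)$, the fixed position holds the only occurrence of $x$ and its chain is kept. These $\nu D$ events are disjoint, so $x$ lies on a kept chain with probability at least $1/(16D)$.

With $O(D\log n)$ independent repetitions, all points are covered with probability at least $\frac12$. We check this and restart on failure. One repetition takes $O(\nu+D)$ words.
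\end{proof}

\noindent\textbf{Stretch.}
Let $B$ be a $K$-hitting set of size $O(\frac nK\log n)$, and let $p(v)\in B$ be nearest to $v$. Let $k$ be the least power of two with $k\ge2/\eps$. For a fixed target $t$, put $f_0(t)=0$ and $f_0(v)=d(v,p(v))+d(p(v),t)$ for $v\ne t$. For $1\le a\le k$, define
\begin{equation}
\label{eq:f}
  f_a(v)=\min_{z\in N_K(v)}\ d(v,z)+f_{a-1}(z).
\end{equation}
The oracle answers $f_k(s)$. This is a one-directional version of the estimate in~\cite{Bilo23}, and its analysis is the same.

\begin{lemma}
\label{lem:f}
We have $d(s,t)\le f_k(s)\le(1+\eps)\,d(s,t)+2W$.
\end{lemma}

\begin{proof}
The value $f_k(s)$ is the length of an $s$-$t$-walk, which gives the lower bound. Let $R=W+d(s,t)/k$, and cut a shortest path at $s=x_0,\dots,x_k=t$ as in Lemma~\ref{lem:hops}. If $x_{j+1}\in N_K(x_j)$ for all $j$, then $f_k(s)\le d(s,t)$. Otherwise, take the first $j$ for which this fails. Lemma~\ref{lem:ball} gives $d(x_j,p(x_j))\le R$. Since $v\in N_K(v)$, the values $f_a(v)$ do not increase with $a$. Therefore, $f_k(s)\le d(s,x_j)+f_0(x_j)\le d(s,t)+2R$.
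\end{proof}

\noindent\textbf{Preprocessing and space.}
For each $v$, we store a shortest-path tree from $v$ restricted to $N_K(v)$. For each vertex in $B$, we store a complete shortest-path tree. Both come with their distances and take $O(\frac{n^2}K\log n)$ words in total. They let us evaluate $f_0$ in constant time. Put $M=kK$. If $M^9>n$, we store nothing else and evaluate~\eqref{eq:f} for all vertices at query time, in $O(nM)=O(M^{10})$ steps. So assume $M^9\le n$.

Fix $t$. For $a>b$, an \emph{$(a,b)$-summary} of $v$ consists of a value $u\in\mathbb Z\cup\{\infty\}$ and a set $\Lambda\subseteq V\times\mathbb Z$ such that
\begin{equation}
\label{eq:summary}
  f_a(v)=\min\big(\{u\}\cup\{y+f_b(z)\mid(z,y)\in\Lambda\}\big).
\end{equation}
Its \emph{size} is $|\Lambda|$. Summaries can be \emph{composed}: substituting an $(m,b)$-summary for each term $f_m(z)$ of an $(a,m)$-summary gives an $(a,b)$-summary. The sizes at most multiply. We call $(a,b)$ \emph{dyadic of height $j$} if $0\le b<a\le k$, $a-b=2^j$, and $2^j$ divides $b$.

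\begin{lemma}
\label{lem:summary}
For each target, one can store $O(\frac nK\log n)$ words so that, for every dyadic pair $(a,b)$ of height $j$ and every vertex $v$, an $(a,b)$-summary of $v$ of size at most $M^2$ can be computed in time $(M\log n)^{O(j+1)}$.
\end{lemma}

\begin{proof}
For height $0$, the summary is~\eqref{eq:f} with $u=\infty$. Let $(a,b)$ have height $j\ge1$ and midpoint $m$. Suppose that the data for $(a,m)$ and $(m,b)$ has been fixed. By composition, every $v$ has an $(a,b)$-summary $(u_v,\Lambda_v)$ of size at most $M^4$. We keep only the smallest $y$ for each $z$, and we sort the pairs by $z$. Our task is to reduce the size to $M^2$.

Let $S$ contain every vertex independently with probability $1/M$, and store $f_a(\ell)$ for all $\ell\in S$. Define
\[
  h(z)=\max\{f_a(\ell)-y\mid \ell\in S,\ (z,y)\in\Lambda_\ell\},
\]
where $\max\emptyset=-\infty$. By~\eqref{eq:summary}, we have $h(z)\le f_b(z)$. The \emph{score} of a pair $(z,y)\in\Lambda_v$ is $y+h(z)$. The pair is \emph{open} if its score is less than $f_a(v)$.

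Fix $z$, and sort the vertices $v$ that have a pair $(z,y)\in\Lambda_v$ by decreasing $f_a(v)-y$. Only those before the first member of $S$ have an open pair at $z$, and their expected number is at most $M$. So there are at most $nM$ open pairs in expectation, and at most $n/M$ vertices are expected to have more than $M^2$ of them. For those vertices, we store $f_a(v)$ and return the summary $(f_a(v),\emptyset)$.

For any other $v$, we retain the $M^2$ pairs of smallest score, or all pairs if there are fewer. We replace $u_v$ by the minimum of $u_v$ and all discarded scores. In~\eqref{eq:summary}, this replaces each discarded term $y+f_b(z)$ by its score. The score is no larger than that term. It is at least $f_a(v)$, because all open pairs are retained. Hence~\eqref{eq:summary} still holds.

It remains to evaluate $h$ without storing it. On $S\times\{1,\dots,M^4\}$, let $F(\ell,i)$ be the vertex of the $i$-th pair of $\Lambda_\ell$, or $\bot$ if there is no such pair. Let $x_z$ be a preimage that attains $h(z)$, and apply Lemma~\ref{lem:invert} with $D=M^4$. Then $h(z)$ is the maximum of $f_a(\ell)-y$ over the reported preimages. The table has $O((|S|+M^8)\log n)$ words. Since $M^8\le n/M$, the pair $(a,b)$ needs $O(\frac nM\log n)$ words in expectation. There are $k-1$ dyadic pairs of positive height, which gives $O(\frac nK\log n)$ words. We repeat the construction for $t$ if it exceeds twice this bound.

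One summary requires at most $M^4$ values of $h$. Each of them takes $O(M^{12}\log n)$ evaluations of $F$, and each evaluation makes at most $M^2+1$ calls of height $j-1$. The time therefore grows by a factor of $(M\log n)^{O(1)}$ per unit of height.
\end{proof}

During the preprocessing, we tabulate the summaries of all vertices in order of increasing height. This takes expected polynomial time. Over all $n$ targets, the stored data has $O(\frac{n^2}K\log n)$ words.

\medskip
\noindent\textbf{Query algorithm.}
We compute a $(k,0)$-summary of $s$ and evaluate~\eqref{eq:summary} using $f_0$. This gives $f_k(s)$ in time $(M\log n)^{O(\log k)}$, which is the claimed bound since $k<4/\eps$.

\medskip
\noindent\textbf{Reporting paths.}
For $1\le a\le k$, the interval $[0,a]$ splits into at most $\log k$ dyadic intervals. Composing their summaries evaluates any $f_a(v)$ in time $(M\log n)^{O(\log k)}$. With $kK$ such evaluations, we follow the minimizers of~\eqref{eq:f} from $s$ for $k$ steps and arrive at a vertex $v$. Each step is unpacked into edges using the tree on $N_K(\cdot)$. If $v\ne t$, we continue from $v$ via $p(v)$ to $t$ in the tree of $p(v)$. The resulting walk has length $f_k(s)$ and is produced in constant time per edge. This completes the proof of Theorem~\ref{thm:time}.

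\section{Open Problems}
\label{sec:open}

The natural goal would be one oracle with stretch $(1,2W)$, space $\Ot(n^{3/2})$, and query time $n^{1-\Omega(1)}$. We do not reach it, and the following questions remain.

\begin{itemize}
\item Can the saving in the exponent of Corollary~\ref{cor:space}(ii) be made independent of $\eps$ for every $c>0$? The obstacle is the vertices of small degree. If all degrees are at least $\delta$, then no vertex has a level below $\min(q,\lfloor\log\delta\rfloor)$, and the proof of Lemma~\ref{lem:reject} already gives stretch $(1,2W)$ in time $\Ot(K^2+n/\delta)$.

\item For fixed $\eps$, is a query time of $n^{1-\Omega(1)}$ possible in space $\Ot(n^{3/2})$?

\item Algorithm~\ref{alg:test} may accept because its time runs out, without having found a path. Can the oracle of Theorem~\ref{thm:space} be made path-reporting?

\item Can the exponent $O(\log(2/\eps))$ in Theorem~\ref{thm:time} be replaced by an absolute constant for all $K$?
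\end{itemize}

\end{document}
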